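\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath}

\newenvironment{proof}{\noindent\textit{Proof: }}{{\hfill $\Box$}\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\sk}{\mathrm{sk}}

\begin{document}

\title{\textbf{Split Decomposition and Spanning Trees:\\ A Sublinear Fully-Dynamic Algorithm for Arbitrary Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we maintain the split decomposition of an arbitrary graph under edge insertions and deletions. Our randomized data structure tests whether the graph is prime, and whether some split separates two given vertices from two others. Queries of the second kind determine the split tree. On a graph with $n$ vertices and $m$ edges, every operation takes amortized expected time $\sqrt m\cdot n^{o(1)}$. More precisely, the time is $h\cdot n^{o(1)}$ as long as at most $h$ vertices have degree larger than $h$, so it is subpolynomial for graphs of bounded degree. As far as we know, earlier sublinear algorithms all require the graph to stay in a class such as the distance hereditary graphs. The result relies on a spanning tree that every split crosses at a single place, and on linear sketches that detect why a cut is not a split.
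\end{abstract}

\section{Introduction}

The \emph{split decomposition}, due to Cunningham and Edmonds~\cite{Cun82,CE80}, decomposes a graph along the cuts whose edges form a complete bipartite graph. It refines the modular decomposition, it is the first level of the theory of rank-width, and it underlies the recognition of circle graphs. It can be computed in linear time~\cite{Dah00,CMR12}.

Much less is known when the graph changes. Gioan and Paul~\cite{GP12} described the decomposition by a graph-labelled tree, the \emph{split tree}. They maintain this tree in $O(1)$ time per edge modification and $O(d)$ time per modification of a vertex of degree $d$, provided that the graph remains distance hereditary, that is, provided that no prime node ever appears (see also~\cite{TC07}). With Tedder and Corneil~\cite{GPTC14}, they extended vertex insertion to all graphs, with an almost linear total time when the vertices come in LexBFS order. Korhonen and Soko{\l}owski~\cite{KS24} maintain rank decompositions and monadic second-order properties in subpolynomial time, provided that the rank-width remains bounded. For arbitrary graphs, we know of no published fully-dynamic algorithm that is faster than recomputation.

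Two difficulties appear with prime nodes. First, the split tree cannot be kept explicitly: a path on $n\geqslant5$ vertices has a split tree with $n-2$ nodes, and adding one edge makes it a cycle, which is prime. So the tree has to be accessed through queries. Second, splits generalize cut vertices: a graph with at least four vertices and no $4$-cycle is prime if and only if it is $2$-connected. Dynamic $2$-connectivity is itself a long-studied problem (see~\cite{HLT01,HNRS25}). Its solutions use the fact that an additional edge never creates a cut vertex in a connected graph, whereas an additional edge may well create a split.

\medskip
We consider a graph $G$ on a fixed set of $n$ vertices, initially without edges, under edge insertions, edge deletions and two kinds of queries:
\begin{itemize}
\item $\textsc{Prime}$: is $G$ connected and without any split?
\item $\textsc{Separated}(x,x';y,y')$: do these four distinct vertices lie in one connected component, having a split with $x,x'$ on one side and $y,y'$ on the other?
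\end{itemize}
The second query determines the split tree, and tells which of its nodes are prime (Corollary~\ref{cor:quartet}).

\begin{theorem}[Fully-dynamic split decomposition]\label{th:main}
Let $h\geqslant1$ be given, and assume that at all times at most $h$ vertices of $G$ have degree larger than $h$. There is a randomized data structure, initialized in $n\log^{O(1)}n$ time, that supports edge insertions, edge deletions, $\textsc{Prime}$ and $\textsc{Separated}$ in amortized expected time
$$h\cdot 2^{O(\sqrt{\log n\log\log n})}.$$
On a sequence of polynomially many operations, all answers are correct with high probability.
\end{theorem}

The least possible $h$ is the \emph{$h$-index} of $G$, a parameter brought to dynamic algorithms by Eppstein and Spiro~\cite{ES12}. It is at most the maximum degree, and at most $\sqrt{2m}$.

\begin{corollary}[Arbitrary graphs]\label{cor:main}
With no assumption on $G$, these operations can be supported in amortized expected time $\sqrt{m+1}\cdot 2^{O(\sqrt{\log n\log\log n})}$, where $m$ is the current number of edges.
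\end{corollary}

The modification of a vertex of degree $d$ is treated as $d$ edge modifications. We do not know whether subpolynomial time can be achieved for all graphs.

\medskip
Briefly, the algorithm works as follows. We maintain a spanning tree in which the edges crossing any split all touch two adjacent vertices (Section~\ref{sec:prelim}). A split separating $x$ from $y$ thereby has a \emph{position} on the tree path from $x$ to $y$. To test a position, we partition the graph into $O(h)$ pieces and search for the split in time almost linear in the number of pieces (Section~\ref{sec:search}). If all crossing edges have a high-degree end on the same side, then there are few positions, and the difficulty is to find the pieces. We maintain partitions that are right up to one unknown exception, which a failed search reveals (Section~\ref{sec:heavy}). Otherwise the pieces are easy to find, but there may be $\Omega(n)$ positions. We show that a failed test rules out almost all the positions spanned by its proof, so that few tests are needed in the amortized sense (Section~\ref{sec:light}).

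Several of our tools are known. The forcing rule goes back to Cunningham~\cite{Cun82}. Sketches in which the inner edges of a set cancel come from~\cite{AGM12,KKM13}. Covering tree paths by certificates is a standard idea in dynamic $2$-connectivity~\cite{HLT01}. The table below compares the running times.

\begin{center}
\begin{tabular}{|l|l|l|r|}
\hline
distance hereditary graphs & edge modification & $O(1)$ & \cite{GP12}\\
\cline{2-4}
 & vertex modification & $O(d)$ & \cite{GP12}\\
\hline
graphs of $h$-index at most $h$ & edge modification, query & $h\cdot n^{o(1)}$ & new\\
\hline
arbitrary graphs & recomputation & $O(n+m)$ & \cite{Dah00}\\
\cline{2-4}
 & edge modification, query & $\sqrt m\cdot n^{o(1)}$ & new\\
\hline
\end{tabular}
\end{center}

\section{Splits, spanning trees and sketches}\label{sec:prelim}

Graphs are simple and undirected. We write $[uv]=1$ if $u$ and $v$ are adjacent, and $[uv]=0$ otherwise. The notation $\Ot$ hides powers of $\log n$. \emph{With high probability} means with probability at least $1-n^{-c}$, for a constant $c$ as large as we wish. Throughout the paper, $K$ denotes a connected component of $G$.

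\subsection{Split decomposition}

A \emph{cut} $(A,B)$ of a connected graph is a partition of its vertices into two non-empty \emph{sides}. Its \emph{frontiers} $A'\subseteq A$ and $B'\subseteq B$ consist of the vertices with a neighbor on the other side. A set is \emph{uncut} if it lies in one side.

\begin{definition}
A cut is a \emph{join} if every vertex of $A'$ is adjacent to every vertex of $B'$. A \emph{split} is a join with at least two vertices on each side.
\end{definition}

A cut fails to be a join exactly when it has an \emph{obstruction}: vertices $p,p'\in A$ and $q,q'\in B$ with $[pq][p'q']\neq[pq'][p'q]$. A join restricts to a join of every connected induced subgraph that meets both sides.

The split tree of $K$ has the vertices of $K$ as leaves. Its nodes have degree at least three and are either \emph{prime} or \emph{degenerate} (cliques and stars). By Cunningham's theorem~\cite{Cun82}, in the form given in~\cite{GP12}, the joins of $K$ are the cuts obtained by removing a tree-edge, or by dividing the branches at a degenerate node into two groups. This has the following immediate consequence.

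\begin{corollary}\label{cor:quartet}
Consider four vertices of $K$, and the three ways to divide them into two pairs. If a tree-edge of the split tree separates one pair from the other, then only this division is realized by a split. Otherwise the four leaves lie in distinct branches at one node. Then all three divisions are realized if this node is degenerate, and none is if it is prime.
\end{corollary}

\subsection{Forcing}

Fix an edge $ab$, called the \emph{reference}. For distinct vertices $u,v$, we say that $u\to v$ is an \emph{arc} if
$$[uv]\neq[ub][av].$$
Exchanging $a$ and $b$ reverses all arcs. The \emph{type} of a vertex $v$ is the pair $([va],[vb])$, and $v$ is \emph{typed} if this pair is not $(0,0)$.

\begin{lemma}\label{lem:force}
\begin{enumerate}
\item A cut with $a\in A$ and $b\in B$ is a join if and only if no arc goes from $A$ to $B$.
\item If $u$ and $v$ are typed and have different types, then exactly one of $u\to v$ and $v\to u$ is an arc. Otherwise both are arcs or none is.
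\item An edge with an untyped end gives arcs in both directions.
\end{enumerate}
\end{lemma}

\begin{proof}
In such a join, $A'=N(b)\cap A$ and $B'=N(a)\cap B$, so $[uv]=[ub][av]$ for all $u\in A$ and $v\in B$. The converse is clear. The products $[ub][av]$ and $[vb][au]$ differ exactly when the two types are linearly independent over $GF(2)$. Both vanish if one vertex is untyped.
\end{proof}

\subsection{Splits in a minimum spanning tree}

Fix a linear order on the vertices. Compare two edges by their later ends, and in case of a tie by their earlier ends. Let $T$ be the minimum spanning forest of $G$ for this order. The \emph{portals} of a join are the earliest vertex $a_0$ of $A'$ and the earliest vertex $b_0$ of $B'$.

\begin{lemma}\label{lem:portal}
The edge $a_0b_0$ belongs to $T$, and every edge of $T$ crossing the join contains a portal.
\end{lemma}

\begin{proof}
Replacing an end of an edge by an earlier vertex makes the edge smaller. So $a_0b_0$ is the smallest crossing edge. A crossing edge $ab$ with $a\in A'\setminus\{a_0\}$ and $b\in B'\setminus\{b_0\}$ is the largest edge of the cycle $a\,b\,a_0\,b_0$.
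\end{proof}

Let $P=p_0p_1\dots p_\ell$ be a path of $T$ in $K$. The \emph{projection} $\pi(v)$ of a vertex $v$ of $K$ is the index of the vertex of $P$ closest to $v$ in $T$. We identify a \emph{position} $t\in\{0,\dots,\ell-1\}$ with the edge $p_tp_{t+1}$, and we set
$$L_t=\{v:\pi(v)\leqslant t-2\},\quad W_t=\{v: t-1\leqslant\pi(v)\leqslant t+2\},\quad R_t=\{v:\pi(v)\geqslant t+3\}.$$
A \emph{$t$-join} is a join with $L_t\cup\{p_t\}\subseteq A$ and $R_t\cup\{p_{t+1}\}\subseteq B$.

\begin{lemma}\label{lem:window}
Every join with $p_0\in A$ and $p_\ell\in B$ is a $t$-join for some $t$. The portals of a $t$-join lie in $W_t$, and one of them is $p_t$ or $p_{t+1}$.
\end{lemma}

\begin{proof}
Let $t$ be any position with $p_t\in A$ and $p_{t+1}\in B$. By Lemma~\ref{lem:portal}, one of these vertices is a portal, and the other portal is its neighbor in $T$. So both portals are in $W_t$. Each of $L_t$ and $R_t$ is empty or induces a subtree without portal, and so is uncut. If they are not empty, they contain $p_0$ and $p_\ell$ respectively.
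\end{proof}

We denote by $G[i,j]$ the subgraph induced by the vertices $v$ of $K$ with $i\leqslant\pi(v)\leqslant j$. These vertices induce a subtree of $T$, which is the minimum spanning tree of $G[i,j]$. If $G[i,j]$ contains $W_t$, its $t$-joins are defined in the same way, and the two lemmas apply to them.

\subsection{Sketches}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:sketch}
After a random initialization in $\Ot(n)$ time, one can maintain a vector $\sk(v)$ of $\Ot(1)$ words for each vertex $v$. An edge modification takes $\Ot(1)$ time and changes only the vectors of its ends. Let $(S,V(K)\setminus S)$ be a cut of $K$ that does not depend on the random choices. Given the \emph{sketch} $\sk(S)=\sum_{v\in S}\sk(v)$ and tests for adjacency and for membership in $S$, one finds in $\Ot(1)$ steps, with high probability, a crossing edge, and an obstruction if there is one.
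\end{lemma}

We keep polylogarithmically many independent copies of these vectors. From now on, $\sk(S)$ denotes all the copies together with the number $|S|$.

\section{Searching for a split in a partitioned graph}\label{sec:search}

Let $ab$ be a reference in $K$, and let $V(K)$ be partitioned into $N\geqslant2$ \emph{pieces}. The \emph{first} piece contains $a$, the \emph{last} piece is a different one and contains $b$, and the others are \emph{inner} pieces. A \emph{chain} is a sequence of arcs $u_1\to v_1,\dots,u_k\to v_k$ that visits no piece twice, where $v_i$ and $u_{i+1}$ lie in the same piece. Its \emph{ends} are $u_1$ and $v_k$. If a join with $a\in A$ and $b\in B$ cuts no piece, then no chain goes from $A$ to $B$.

Following the arcs one at a time would query a sketch on sets that depend on its own earlier answers. We therefore work in few rounds, with new copies of the sketches in each round.

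\begin{proposition}[Search routine]\label{prop:search}
Assume that the first piece has at least two vertices, that the sketches of the pieces are given, and that the piece of a vertex can be found in $\Ot(1)$ time. In $\Ot(N)$ time, with high probability, one obtains one of the following:
\begin{enumerate}
\item a split with the first piece in $A$ and the last piece in $B$;
\item a chain from the first piece to the last piece;
\item some split of $K$;
\item fewer than $N$ arcs, which contain a chain from the first piece to each inner piece.
\end{enumerate}
Outcomes 3 and 4 occur only if the last piece is $\{b\}$. The symmetric statement holds if the last piece has at least two vertices.
\end{proposition}

\begin{proof}
We build a digraph on the pieces. It contains the arcs found so far, and \emph{formal} arcs from the last piece to every piece and from every piece to the first one. Its strong components are the \emph{groups}. The groups of the first and last pieces are the first and last groups, and the others are inner. We write $F\leadsto F'$ for reachability.

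If the union of two inner groups is found to be a side of a join, we call it a \emph{twin set}, and we make the two groups strongly connected. If the last piece is $\{b\}$, we stop instead with outcome~3. The twin sets will be pairwise nested or disjoint. A round has three steps.

\medskip\noindent
\emph{Step 1: typed vertices.} Each inner group without a known typed vertex obtains an edge $uv$ that leaves it at $u$. Either $u$ is typed, or we get arcs in both directions and the group merges with another one. The number of such groups at least halves. So after $O(\log n)$ repetitions, each of the $g$ inner groups has a typed \emph{representative}. The groups are now kept fixed until the end of the round.

\medskip\noindent
\emph{Step 2: sorting.} A \emph{link} is a path of one or two arcs that contains two typed vertices of different types. To \emph{compare} two inner groups $F,F'$ is either to find a link from one to the other, or to \emph{mark} one of them, which we do only when it has become strongly connected to another group.

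If the two representatives have different types, Lemma~\ref{lem:force} gives a link. Otherwise we examine the sketch of $F\cup F'$. If this is a twin set, we mark both groups. If not, we get an obstruction with $p,p'\in F\cup F'$ and $q,q'$ outside. Each of $p,p'$ has a neighbor in $\{q,q'\}$.
\begin{itemize}
\item If $p$ or $p'$ is untyped, it has arcs to and from that neighbor, and we mark its group.
\item If $p$ or $p'$ is typed but its type is not that of the representatives, it forms a link with the representative of the other group.
\item Otherwise $p$ and $p'$ have the same type. One of $q,q'$, say $q$, is adjacent to exactly one of them. So exactly one of them, say $p$, has an arc to $q$. If $q\to p$ is an arc, we mark the group of $p$. If not, $q$ is typed with another type, and hence $q\to p'$ is an arc. The path $p\to q\to p'$ is a link between $F$ and $F'$, unless $p$ and $p'$ are in the same group, which we then mark.
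\end{itemize}
We insert the inner groups one by one in a list, by binary search. A marked group is removed at once, and the current insertion starts again if its group is still unmarked. After $O(g\log n)$ comparisons, we have $\mu$ marked groups and a list $F_1,\dots,F_k$ with $k=g-\mu$. For $1\leqslant i<k$ we know a link lying on a walk from $F_{i+1}$ to $F_i$; removing a group from the list preserves this property. Let $F_0$ and $F_{k+1}$ be the first and last groups, so that $F_{i+1}\leadsto F_i$ for all $i$. If $\mu\geqslant g/4$, the round ends, and the number of groups drops by at least $g/8$.

\medskip\noindent
\emph{Step 3: prefixes.} Let $F$ be a marked group. For $1\leqslant i<k$, the link between $F_{i+1}$ and $F_i$ contains a typed vertex whose type is not that of the representative of $F$. The arc between these two vertices shows that $F\leadsto F_i$ or $F_{i+1}\leadsto F$. The former also holds for $i=0$, and the latter for $i=k$. By binary search we find $i\in\{1,\dots,k\}$ with $F_{i+1}\leadsto F\leadsto F_{i-1}$, and we \emph{attach} $F$ to $F_i$.

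For $0\leqslant i<k$, let $S_i$ be the union of $F_0,\dots,F_i$ and of the groups attached to them. If $S_i$ is a side of a join, we have outcome~1. Otherwise we get an obstruction. One of its four pairs is an arc leaving $S_i$, since the matrix $([ub][av])_{u,v}$ has rank one. Suppose that nothing is attached to $F_i$ or $F_{i+1}$. Then $F_i$ reaches the tail of this arc, and its head reaches $F_{i+1}$. So $F_i$ and $F_{i+1}$ merge. Hence the number of groups drops by at least $k-2\mu\geqslant g/4$.

\medskip
After $O(\log n)$ rounds, either the first and last groups coincide, or there is no inner group. In the second case we test the cut between the two groups. If it is a split, we have outcome~1. If it is a join with side $\{b\}$, a search tree from the first piece gives outcome~4. Otherwise we get an arc that merges the two groups.

Once they are merged, contract the maximal twin sets and take a shortest path from the first piece to the last. It uses no formal arc. Suppose that it enters a twin set $U$ by $u\to v$ and leaves it by $u'\to v'$. Then $v$ is adjacent to $u$ or $a$, and $u'$ is adjacent to $v'$ or $b$. So $v$ and $u'$ are both in the frontier of $U$, and have the same neighbors outside $U$. Thus $u\to u'$ is an arc, and we use it instead of $u\to v$. This gives outcome~2.

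Each repetition of Step~1, each other step and the final test use a new copy of the sketches. The sets queried with a copy belong to a family of $O(N^2)$ sets determined by the previous copies. So Lemma~\ref{lem:sketch} applies.
\end{proof}

\section{Heavy splits}\label{sec:heavy}

\subsection{Data-structure}

Each vertex is either \emph{low} or a \emph{hub}. A low vertex becomes a hub when its degree exceeds $2h$, and a hub becomes low when its degree falls to $h$. So there are at most $h$ hubs, and we give them distinct numbers in $\{1,\dots,h\}$. Their set is $H$. In the vertex order the low vertices come first, in a fixed order, followed by the hubs in the order of their numbers.

To change the status of a vertex, we delete its $O(h)$ edges, change the status, and insert the edges again. At least $h$ modifications at that vertex precede each such change. Thus an edge modification causes an amortized constant number of \emph{elementary} modifications, which affect neither the statuses nor the order.

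A \emph{cell} is a connected component of $G-H$. The edges between low vertices are the smallest ones, so the trees of $T-H$ span the cells. The \emph{trace} of a cell is its set of neighbors, which are hubs. A cell is \emph{uniform} if each of its vertices is adjacent to all the hubs of the trace or to none. The \emph{bundle} of a non-empty trace $\sigma$ is the union of the cells with trace $\sigma$.

Let $c$ be a hub. If $\sigma$ and at least one other trace contain $c$, choose such another trace $\sigma'$ that agrees with $\sigma$ on the longest initial segment of $H$, and let $f_c(\sigma)$ be the first hub at which they differ. In all other cases let $f_c(\sigma)=\min\sigma$. For a hub $y$, let $Z_c(y)$ consist of $y$ and the bundles with $f_c(\sigma)=y$. Let $Z(y)$ consist of $y$ and the bundles with $\min\sigma=y$. The \emph{keys} of $c$ are the hubs $\min\sigma$ and $f_c(\sigma)$, over the traces $\sigma$ that contain $c$. If $y$ is not a key of $c$, then $Z_c(y)=Z(y)$.

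Choose independent random elements $\gamma_v$ in a field of large polynomial size. Besides the adjacency lists, stored in search trees, we maintain:
\begin{enumerate}
\item the forest $T$, with the usual queries on paths, projections and parents;
\item Euler tour trees~\cite{HK99} of $T$ and $T-H$, which give over any interval of the tour the sum of the sketches and, for each hub $c$, the sum of the values $\gamma_v[vc]$;
\item for each bundle, its sketch, its cells and its uniform cells;
\item the sketches $\sk(Z(y))$;
\item for each hub $c$, the lexicographically sorted list of the traces containing $c$, their values $f_c$, and the \emph{table} of the differences $\sk(Z_c(y))-\sk(Z(y))$ over the keys $y$ of $c$.
\end{enumerate}

\begin{lemma}\label{lem:update}
These data can be maintained in $\Ot(h)$ amortized time per elementary modification.
\end{lemma}

\begin{proof}
A minimum spanning forest can be maintained in $O(\log^4n)$ amortized time~\cite{HLT01}, and it changes by at most two edges per modification. A node of an Euler tour tree holds $\Ot(h)$ words.

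Only the cells containing an end of the modified edge are affected. The $h$ sums $\sum_{v\in C}\gamma_v[vc]$ of a cell $C$ give its trace, which is the set of non-zero sums, and $C$ is uniform if and only if these are all equal. Both statements hold with high probability. We store random fingerprints of the prefixes of each trace, so that the first difference between two traces is found by binary search.

Adding a cell to the bundle of $\sigma$, or removing it, changes $\sk(Z(\min\sigma))$ and at most two entries of the table of each $c\in\sigma$. When a trace appears or disappears, we update at most $h$ sorted lists. In each list, $f_c$ can change only for its predecessor and its successor.
\end{proof}

A \emph{request} is a pair $(X,Y)$ of disjoint sets of vertices of $K$, one of size two and the other of size one or two. A \emph{solution} is a split with $X\subseteq A$ and $Y\subseteq B$. A search \emph{succeeds} if it finds a solution or, when $X$ or $Y$ is a singleton, if it finds any split of $K$. We let $P$ be the path of $T$ from a vertex of $X$ to a vertex of $Y$.

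A join $(A,B)$ is \emph{heavy} if $B'\subseteq H$. It is \emph{light} if both frontiers contain a low vertex, that is, if both portals are low. Up to exchanging the sides, every join is heavy or light.

\subsection{Characterization}

Every crossing edge of a heavy join has a hub as its end in $B$. So the cells are uncut, and a cell adjacent to a hub of $A$ lies in $A$. The trace of a cell of $A$ meets $B$ in $\emptyset$ or in $B'$. We say that the \emph{side} of a trace is $A$ if it meets $A$, and $B$ otherwise.

\begin{lemma}[One exception]\label{lem:exception}
Let $(A,B)$ be a heavy join of $K$ and let $c\in B'$. For all traces $\sigma$ in $K$ but at most one, the hub $f_c(\sigma)$ lies on the side of $\sigma$.
\end{lemma}

\begin{proof}
A trace that avoids $c$ is contained in $A$ or in $B$, so it is not an exception. We may therefore assume that at least two traces contain $c$. Those with side $A$ meet $B$ exactly in $B'$.

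Let $\sigma$ be an exception, let $y=f_c(\sigma)$, and let $\sigma'$ be as in the definition of $f_c$. We claim that $\sigma$ agrees with $B'$ on all hubs up to and including $y$.
\begin{itemize}
\item Assume that $\sigma$ has side $A$ and $y\in B$. Since $\sigma$ and $\sigma'$ differ on $B$, we have $\sigma'\subseteq B$. So $\sigma$ has no element of $A$ before $y$, and the claim follows from $\sigma\cap B=B'$.
\item Assume that $\sigma\subseteq B$ and $y\in A$. Then $y\in\sigma'$, so $\sigma'\cap B=B'$. Before $y$, the trace $\sigma$ agrees with $\sigma'$ and hence with $B'$. Neither $\sigma$ nor $B'$ contains $y$.
\end{itemize}
If there were two exceptions $\sigma_1,\sigma_2$, with $f_c(\sigma_1)\leqslant f_c(\sigma_2)$, they would agree up to and including $f_c(\sigma_1)$. This contradicts the definition of $f_c(\sigma_1)$.
\end{proof}

For a heavy $t$-join we could take $c=p_{t+1}$. But reading the tables of all the hubs of $P$ would cost about $h^2$. The next lemma allows us to skip most of them.

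\begin{lemma}\label{lem:key}
Let $(A,B)$ be a heavy $t$-join, and let $y$ be a key of a hub $c$ of $K$.
\begin{enumerate}
\item If $y\in L_t$ and $c\in R_t$, then $c\in B'$.
\item It is impossible that $c\in L_t$ and $y\in R_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some cell is adjacent to both $y$ and $c$. In the first case this cell lies in $A$, so $c\in B'$. In the second case $c\in A$, so every trace containing $c$ meets $B$ in $\emptyset$ or in $B'$. Now $y\in B$ is the first element of such a trace, or the first difference between two of them. Hence $y$ is the portal $\min B'$, which contradicts Lemma~\ref{lem:window}.
\end{proof}

\subsection{Algorithm}

\begin{proposition}[Heavy splits]\label{prop:heavy}
For every request there is a search, taking $\Ot(h)$ expected time, that succeeds if some solution is heavy.
\end{proposition}

\begin{proof}
\emph{Singletons.} We first reduce to the case where, if $X$ or $Y$ is a singleton, its side in any heavy solution contains a hub other than that vertex.

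Let $X=\{x\}$. If $x$ has a low neighbor, then this neighbor is in $A$, and we add it to $X$ (or stop, if it is in $Y$). Suppose that $x$ has none and that $A\setminus\{x\}$ has no hub. Then $A\setminus\{x\}$ is a non-empty union of uniform cells with trace $N(x)$. Conversely, every such cell $C$ that avoids $X\cup Y$ gives a solution with side $C\cup\{x\}$. We look for one in the bundle of $N(x)$.

Let $Y=\{y\}$. If $B\setminus\{y\}$ has no hub, then it is a non-empty union of cells with trace $\{y\}$. Every such cell $C$ that avoids $X$ gives a solution with side $C\cup\{y\}$, and again we look for one.

\medskip\noindent
\emph{Normal solutions.} In a heavy solution, move to $B$ every cell that avoids $X$ and whose trace has side $B$. These cells have no neighbor in the rest of $A$, so the cut remains a heavy join. By the reduction above, it is still a split. In such a \emph{normal} solution, each cell that avoids $X\cup Y$ lies on the side of its trace. A normal solution is a $t$-join for some $t$ with $p_{t+1}\in H$. These positions, at most $h$ in number, are the \emph{candidates}. We find them by sorting the hubs of $K$ by projection, and we compute the prefix sums of the $\sk(Z(y))$ in that order.

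\medskip\noindent
\emph{Reading the tables.} While some candidate is unsettled, pick one uniformly at random, say $t$, and let $c=p_{t+1}$. Sort the table of $c$ by projection and compute its prefix sums. Settle $t$ by assigning $c$ to it. If the table is not empty, let $i$ and $j$ be the least and greatest projections of its keys. Assign $c$ to the unsettled candidates in $[i+2,t-2]$, and discard those in $[t+3,j-3]$. All of these are now settled. By Lemma~\ref{lem:key}, a discarded candidate $s$ has no heavy $s$-join, and the hub assigned to any other candidate $s$ belongs to $B'$ in every heavy $s$-join.

Fix a hub $y$, and consider the unsettled candidates $t\geqslant\pi(y)$ such that $y$ is a key of $p_{t+1}$. Given that one of them is picked, it is uniform among them, and it settles all but $O(1)$ of the smaller ones. So $O(\log n)$ of them are picked in expectation. The same holds for $t<\pi(y)$. Hence the tables that we read have expected total size $O(h\log n)$.

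\medskip\noindent
\emph{Testing a candidate.} Let $c$ be assigned to $t$, and take the reference $ab=p_tp_{t+1}$. Set aside the cells that meet $X\cup Y\cup\{a\}$, by subtracting them from their bundles and from the sets $Z_c(y)$. The first piece consists of the sets $Z_c(y)$ for the hubs $y\in L_t\cup X\cup\{a\}$, and of the cells meeting $X\cup\{a\}$. The last piece consists of the sets $Z_c(y)$ for the hubs $y\in R_t\cup Y\cup\{b\}$, and of the cells meeting $Y$. If these two pieces overlap, we reject $t$. The remaining sets $Z_c(y)$, with $y\in W_t$, are the inner pieces. The sketches of all pieces follow from the prefix sums.

Run the search routine. If it returns arcs, turn every bundle that contains an end of one of these arcs into an inner piece of its own. Then run the routine a second time, with new copies of the sketches. Both runs have $O(|H\cap W_t|)$ pieces. Each hub lies in at most four sets $W_t$, so all candidates together cost $\Ot(h)$.

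Suppose that a normal solution is a $t$-join. Give side $A$ to the first piece, side $B$ to the last piece, and to each inner piece the side of its hub or of its trace. By Lemma~\ref{lem:exception}, all vertices lie on the side of their piece, except possibly those of one bundle. If a run returns arcs, they contain a chain from a piece with side $A$ to a piece with side $B$. For outcome~4 and its symmetric version, this is because the side of a singleton contains another hub. So some returned arc goes from a piece with side $A$ to a piece with side $B$. By Lemma~\ref{lem:force}, it has an end in the exceptional bundle. Thus, if the first run returns arcs, this bundle is a piece in the second run. Then every vertex lies on the side of its piece, and the second run succeeds.
\end{proof}

\section{Light splits}\label{sec:light}

Being light is a symmetric property, so we assume that $|X|=2$. Only the positions $t$ with $X\cap R_t=Y\cap L_t=\emptyset$ can carry a solution. Such a position is \emph{regular} if $X\subseteq L_t$ and $Y\subseteq R_t$, and \emph{irregular} otherwise. The regular positions form an interval, and at most eight positions are irregular.

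\subsection{Testing one position}

\begin{lemma}\label{lem:test}
For a regular or irregular position $t$ there is a test, taking $\Ot(h)$ time, that succeeds if some light solution is a $t$-join. If $t$ is regular and the test fails, it returns at most two chains with the following properties.
\begin{enumerate}
\item The reference and the vertices of each chain lie in $W_t$, except that its first end may lie in $L_t$ and its last end may lie in $R_t$.
\item No graph $G[i,j]$ containing $W_t$ and the chains has a light $t$-join. This remains true if an end in $L_t$ or $R_t$ is replaced by another vertex of the same set, provided that we still have an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that we know an edge $ab$ in $W_t$, with both degrees at most $4h$, such that the desired join must have $a\in A$ and $b\in B$. Then every crossing edge lies inside $N(a)\cup N(b)$. This set spans $O(h)$ edges of $T$, which we find by looking at the parents of its vertices. Remove them from the tree $T[W_t]$. The resulting $O(h)$ subtrees are uncut. The first piece consists of $L_t$ and the subtrees meeting $X\cup\{p_t,a\}$. The last piece consists of $R_t$ and the subtrees meeting $Y\cup\{p_{t+1},b\}$. The other subtrees are the inner pieces. Together the pieces form $O(h)$ intervals of the Euler tour, which gives their sketches. We fail if the first and last pieces overlap, and otherwise we run the search routine. Outcome~2 excludes the desired join, and outcome~4 forces $B=\{b\}$. We call this the \emph{basic test}.

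Let $u=p_t$ and $v=p_{t+1}$. If both have degree at most $4h$, we apply the basic test to $uv$.

Suppose that $v$ has larger degree. Then $v$ is a hub, so by Lemma~\ref{lem:window} the vertex $u$ must be a portal, and we fail unless it is low. The other portal is a low neighbor of $u$ in $T$, and we fail if there is none. Since it is low, $|A'|\leqslant2h$, so at least half of the neighbors of $v$ lie in $B$. If $Y=\{v\}$, we repeat what follows for $O(\log n)$ random neighbors of $v$, each time adding the neighbor to $Y$, and skipping those in $X\cup L_t$. We may thus assume that $|Y\cup\{v\}|\geqslant2$.

Call \emph{branches} the at most $2h$ components of $T[W_t]-u$, each rooted at its neighbor of $u$. A branch can be cut only if its root is the portal in $B$. So a branch rooted at a hub is uncut, and a branch that meets $B$ has its root in $B$. It is enough to find a low root $z\in B$, for then the basic test applies to $uz$.

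If a branch with a low root meets $Y$, we take that root. Otherwise, let the first piece consist of $L_t$, the vertex $u$, the branches with a low root, and the branches meeting $X$. Let the last piece consist of $R_t$ and the branches meeting $Y\cup\{v\}$. The other branches are the inner pieces. We fail in case of an overlap, and otherwise we run the routine with the reference $uv$. It returns a solution or a chain. The inner pieces are uncut and the last piece lies in $B$. Going backwards along the chain, we see that its first end lies in $B$. If this end is in a branch with a low root, we have found $z$, and otherwise we fail.

The case where $u$ has degree larger than $4h$ is symmetric. It needs no random neighbor, since $|X|=2$.

Finally, let $t$ be regular. A chain meets the first and last pieces only at its ends, which proves the first property. Our reasons for excluding a light $t$-join involve only $G[W_t]$, the statuses of its vertices, Lemmas~\ref{lem:force} to~\ref{lem:window}, and the arcs of the chains. Of an end outside $W_t$, we used only its membership in $L_t$ or $R_t$. So the same reasons apply in $G[i,j]$.
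\end{proof}

A chain that reaches far along $P$ rules out the positions that it passes.

\begin{lemma}[Spreading a failure]\label{lem:spread}
Let the reference $ab$ lie in $W_t$, and let $w\in L_t\cup W_t$. Let $q$ be a vertex of least projection among the vertices of $R_t$ with $w\to q$. Then a graph $G[i,j]$ containing $W_t$, $w$ and $q$ has no $s$-join with $t+4\leqslant s\leqslant\pi(q)-3$. Such a vertex $q$ can be found in $\Ot(h)$ time. The symmetric statement holds for arcs coming from $L_t$.
\end{lemma}

\begin{proof}
In such an $s$-join we have $w,a\in A$ and $q\in B$. Since $[wq]\neq[wb][aq]$, the vertex $q$ is adjacent to $w$ or $a$, and so $q\in B'$. Also $p_{s+1}\in B'$, so these two vertices have the same neighbors in $A$. Hence $w\to p_{s+1}$, which contradicts the choice of $q$.

With high probability, $w$ has an arc into the set $I=\{v:t+3\leqslant\pi(v)\leqslant r\}$ if and only if
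$$\sum_{v\in I}\gamma_v[wv]\neq[wb]\sum_{v\in I}\gamma_v[av].$$
The set $I$ consists of $O(1)$ intervals of the Euler tour. The sum for a hub is stored, and the sum for a low vertex is computed by scanning its neighbors. We find the least $r$ by binary search, and then $q$ by binary search in the tour.
\end{proof}

\subsection{Recording the failures}

We maintain top trees of $T$~\cite{AHLT05}. Recall that a top tree is a binary tree of height $O(\log n)$ whose nodes, the \emph{clusters}, are subtrees of $T$ with at most two boundary vertices. Its leaves are the edges, and any other cluster is the edge-disjoint union of its two children. The \emph{path} of a cluster joins its boundary vertices. \emph{Exposing} one or two vertices makes them boundary vertices of every cluster that contains them. A link, a cut or an exposure destroys and creates $O(\log n)$ clusters. A cluster is destroyed only after its ancestors, and a surviving cluster keeps its edges and its boundary vertices.

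Let $D$ be a cluster with path $p_\lambda\dots p_\rho$. It \emph{encloses} an interval $[i,j]$ if $\lambda<i$ and $j<\rho$. The graph $G[\lambda+1,\rho-1]$ consists of non-boundary vertices of $D$, and it does not depend on the path $P$ in which the path of $D$ is considered.

A \emph{record} of $D$ is an interval of positions $s$ such that $G[\lambda+1,\rho-1]$ contains $W_s$ and has no light $s$-join. Before an elementary modification, we expose an end of the edge. When a cluster is destroyed, we delete its records. The remaining records therefore stay valid.

A position is \emph{covered} if it belongs to a record. A light $s$-join of $K$ has its portals in $W_s$, so it restricts to a light $s$-join of every $G[i,j]$ containing $W_s$. Hence covered positions need no test. In a separate dynamic tree we keep the number of records containing each edge. By storing minima and their multiplicities, we can add or delete a record, and count or select the uncovered edges of a path, in $\Ot(1)$ time.

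\medskip
To treat a request, we expose the ends of $P$. Every cluster containing an edge of $P$ then has its path inside $P$. For the duration of the request we add an artificial cluster $\top$ above the root. It encloses every interval, and its records only state that no light solution lies at their positions. We test the irregular positions, and we cover all non-regular positions by at most two records of $\top$. Then we repeat the following steps, until a test succeeds or $P$ is covered.

\begin{enumerate}
\item \emph{Choose a position.} Let $\eta=O(\log n)$ bound the number of levels of the top tree, and let $\varepsilon=1/(4\eta)$. An uncovered position $t$ is \emph{central} if, on the path of every cluster other than $\top$ that contains it, at least an $\varepsilon$-fraction of the uncovered positions are at most $t$, and at least an $\varepsilon$-fraction are at least $t$. Each level excludes at most a $2\varepsilon$-fraction of the uncovered positions of $P$. So at least half of them are central, and we find one by random trials.

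\item \emph{Test it} by Lemma~\ref{lem:test}.

\item \emph{Shorten the chains.} If the test fails, replace each end in $R_t$ or $L_t$ by a nearest possible one, as in Lemma~\ref{lem:spread}. The two ends of a chain are treated independently, unless the chain is a single arc $p\to q$ from $L_t$ to $R_t$. In that case we replace $q$ and $p$ alternately. We stop when a replacement, other than the first, leaves unchanged the lowest cluster enclosing $[\pi(p),\pi(q)]$. This takes $O(\log n)$ replacements. That cluster encloses the arcs produced by the last two replacements, so Lemma~\ref{lem:spread} applies in it to both ends.

\item \emph{Record the failure.} Let $[i,j]$ be the least interval containing $[t-1,t+2]$ and the projections of the chains. Give the lowest cluster $D$ enclosing $[i,j]$ the records
$$[i+2,t-4],\qquad\{t\},\qquad[t+4,j-3],$$
omitting the empty ones. They are valid by Lemmas~\ref{lem:test} and~\ref{lem:spread}, and they cover all but at most ten edges of $p_i\dots p_j$.
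\end{enumerate}

\begin{proposition}[Light splits]\label{prop:light}
This search succeeds if some solution is light. Over $M$ elementary modifications and requests, the total number of tests is $M\cdot2^{O(\sqrt{\log n\log\log n})}$.
\end{proposition}

\begin{proof}
The first statement follows from Lemma~\ref{lem:test} and the validity of the records. For the second, it suffices to count the failed tests at regular positions. Let $J=O(M\log n)$ bound the number of clusters ever created.

Let $\beta=\lceil\sqrt{\log n\log\log n}\,\rceil$. The \emph{class} of a cluster of height $r$ is $\lceil r/\beta\rceil$. We give $\top$ a class $d=O(\log n/\beta)$ larger than all the others. A failed test has the class of the cluster $D$ that receives its records. This class is positive, since a single edge encloses nothing. Let $n_k$ be the number of failed tests of class $k$.

A cluster is \emph{$k$-maximal} if its class is less than $k$ and its parent has class at least $k$. The $k$-maximal clusters are edge-disjoint. We charge a failed test of class $k$ at $t$ to the $k$-maximal cluster $C$ containing $t$. As $C$ is below $D$, it does not enclose $[i,j]$. So the new records cover $t$, and all but at most ten of the positions between $t$ and one end of the path of $C$.

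Say that a record \emph{ends in} $C$ if its first or last edge is on the path of $C$. An \emph{epoch} of $(C,k)$ is a maximal period during which $C$ is $k$-maximal, keeps its parent, and no record that ends in $C$ is deleted. Let $U$ be the set of edges on the path of $C$ that belong to no record ending in $C$. During an epoch, $U$ can only shrink.

A record that meets the path of $C$ without ending in $C$ covers this path entirely. So whenever a test is charged to $C$, the set $U$ is exactly the set of uncovered edges of the path. Each new record that meets the path ends in $C$. Since $t$ is central, $|U|$ drops by at least $\max(1,\varepsilon|U|-10)$. Therefore an epoch is charged $O(\log^2n)$ times.

It remains to count the epochs for a given $k$. A record ending in $C$ belongs to $C$, to a descendant of $C$, or to an ancestor of $C$. Only the last kind can be deleted while $C$ survives. So an epoch starts for one of three reasons.
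\begin{itemize}
\item The parent of $C$ is created. This accounts for at most $2J$ epochs.
\item An ancestor of class $k$ is destroyed. A cluster of class $k$ has at most $2^\beta$ descendants that are $k$-maximal, and its records are deleted together. This accounts for at most $2^\beta J$ epochs.
\item A record of a cluster of class greater than $k$ is deleted. It ends in at most two $k$-maximal clusters, and there are at most $2M+3\sum_{k'>k}n_{k'}$ such records.
\end{itemize}
We obtain
$$n_k\leqslant O(\log^2n)\cdot\Bigl(2^\beta J+\sum_{k'>k}n_{k'}\Bigr).$$
By downward induction on $k$, the total is at most $2^\beta J(\log n)^{O(d)}=M\cdot2^{O(\sqrt{\log n\log\log n})}$.
\end{proof}

\section{The fully-dynamic algorithm}

\noindent\textit{Proof of Theorem~\ref{th:main}:}
To treat a request $(X,Y)$, we apply Proposition~\ref{prop:heavy} to $(X,Y)$ and to $(Y,X)$, and then Proposition~\ref{prop:light}. If there is a solution, one of the three searches succeeds. By these propositions and Lemmas~\ref{lem:update} and~\ref{lem:test}, modifications and requests take the claimed amortized time. The query $\textsc{Separated}$ consists of a connectivity test in $T$ and of one request with $|X|=|Y|=2$, for which success means that a solution has been found.

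For $\textsc{Prime}$, assume that $n\geqslant4$. We keep a stack of pairs, and we push $\{x,y\}$ whenever the edge $xy$ is inserted or deleted. If $G$ is disconnected, we answer no. Otherwise, let $\{x,y\}$ be the top pair and let $z$ be any other vertex. We treat the requests $(\{x,z\},\{y\})$ and $(\{y,z\},\{x\})$. If one of them succeeds, then $G$ has a split, and we answer no. If both fail, then no split separates $x$ from $y$, so we pop the pair and continue. If the stack becomes empty, we answer yes. All requests but the last two are charged to the popped pairs.

Suppose that $G$ has a split $(A,B)$, and let $xy$ be the last modified pair with $x\in A$ and $y\in B$. The edges between $A$ and $B$ have not changed since then. So $(A,B)$ has been a split at every later time at which $G$ was connected. Hence this pair has not been popped, and we answer no.

Finally, we bound the probability of error. The statuses, the vertex order and $T$ depend only on the sequence of modifications. The input of a first run of the search routine in Proposition~\ref{prop:heavy}, or of a run in Lemma~\ref{lem:test}, is determined by the current time and a constant number of vertices. So there are polynomially many possible inputs. With high probability the routine is correct on all of them, whichever ones the algorithm selects. The second runs in Proposition~\ref{prop:heavy} use independent copies of the sketches, and the same union bound applies to them. It also applies to the fingerprint comparisons and to the choices of random neighbors.
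\hfill$\Box$

\bigskip
\noindent\textit{Proof of Corollary~\ref{cor:main}:}
We work in phases. Let $m_0$ be the value of $m+1$ at the start of a phase, and take $h=\lceil2\sqrt{m_0}\,\rceil$. The phase ends when $m+1$ reaches $2m_0$ or falls to $m_0/2$ or below. During the phase, fewer than $4m_0/h\leqslant h$ vertices have degree larger than $h$. At its end, we delete all the edges, change $h$, and insert them again. These $O(m_0)$ modifications are charged to the $\Omega(m_0)$ modifications of the phase.
\hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{AGM12} K.~J. Ahn, S.~Guha and A.~McGregor. Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.

\bibitem{AHLT05} S.~Alstrup, J.~Holm, K.~de Lichtenberg and M.~Thorup. Maintaining information in fully dynamic trees with top trees. \emph{ACM Trans. Algorithms}, 1(2), 2005.

\bibitem{CMR12} P.~Charbit, F.~de Montgolfier and M.~Raffinot. Linear time split decomposition revisited. \emph{SIAM J. Discrete Math.}, 26(2), 2012.

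\bibitem{Cun82} W.~H. Cunningham. Decomposition of directed graphs. \emph{SIAM J. Algebraic Discrete Methods}, 3, 1982.

\bibitem{CE80} W.~H. Cunningham and J.~Edmonds. A combinatorial decomposition theory. \emph{Canad. J. Math.}, 32, 1980.

\bibitem{Dah00} E.~Dahlhaus. Parallel algorithms for hierarchical clustering and applications to split decomposition and parity graph recognition. \emph{J. Algorithms}, 36(2), 2000.

\bibitem{ES12} D.~Eppstein and E.~S. Spiro. The $h$-index of a graph and its application to dynamic subgraph statistics. \emph{J. Graph Algorithms Appl.}, 16(2), 2012.

\bibitem{GP12} E.~Gioan and C.~Paul. Split decomposition and graph-labelled trees: characterizations and fully dynamic algorithms for totally decomposable graphs. \emph{Discrete Appl. Math.}, 160(6), 2012. arXiv:0810.1823.

\bibitem{GPTC14} E.~Gioan, C.~Paul, M.~Tedder and D.~Corneil. Practical and efficient split decomposition via graph-labelled trees. \emph{Algorithmica}, 69(4), 2014.

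\bibitem{HK99} M.~R. Henzinger and V.~King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. \emph{J. ACM}, 46(4), 1999.

\bibitem{HLT01} J.~Holm, K.~de Lichtenberg and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 48(4), 2001.

\bibitem{HNRS25} J.~Holm, W.~Nadara, E.~Rotenberg and M.~Soko{\l}owski. Fully dynamic biconnectivity in $\widetilde{O}(\log^2 n)$ time. arXiv:2503.21733, 2025.

\bibitem{JST11} H.~Jowhari, M.~Sa\u{g}lam and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.

\bibitem{KKM13} B.~M. Kapron, V.~King and B.~Mountjoy. Dynamic graph connectivity in polylogarithmic worst case time. In \emph{SODA}, 2013.

\bibitem{KS24} T.~Korhonen and M.~Soko{\l}owski. Almost-linear time parameterized algorithm for rankwidth via dynamic rankwidth. In \emph{STOC}, 2024. arXiv:2402.12364.

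\bibitem{TC07} M.~Tedder and D.~Corneil. An optimal, edges-only fully dynamic algorithm for distance-hereditary graphs. In \emph{STACS}, 2007.

\end{thebibliography}

\appendix
\section{Appendix}

\noindent\textit{Proof of Lemma~\ref{lem:sketch}:}
Let the vertex set be $V=\{1,\dots,n\}$, and work over a prime field of large polynomial size. Let $V_0=V$, and obtain $V_{j+1}$ by keeping each vertex of $V_j$ with probability $1/2$. With high probability, $V_j$ is empty for some $j=O(\log n)$. With $e_v$ denoting the unit vectors, define
$$\Omega_j=\sum_{u\in S\cap V_j}\ \sum_{v\in N(u)\cap V_j}\bigl(e_ue_v^{\mathsf T}-e_ve_u^{\mathsf T}\bigr).$$
This is a sum of one term per vertex of $S$, and the edges inside $S$ cancel. So $\Omega_j$ is skew-symmetric of rank $2\rho_j$, where $\rho_j$ is the rank of the adjacency matrix between $S\cap V_j$ and $V_j\setminus S$. We have $\rho_0\geqslant1$, with equality exactly when the cut is a join.

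Let $r=\lceil C\log n\rceil$ for a large constant $C$. If $\rho_j>r$, then $\rho_{j+1}\geqslant2$ with high probability. Indeed, at least $r/4$ of $r$ independent rows survive. Among $r/4$ columns that are independent on these rows, at least two survive. Hence the first index $j$ with $\rho_j\leqslant r$ satisfies $\rho_j\geqslant\min(\rho_0,2)$.

Let $\Gamma$ be a uniformly random $n\times(2r+2)$ matrix. By the Schwartz--Zippel lemma, the matrix $\Gamma^{\mathsf T}\Omega_j\Gamma$ has rank $\min(2\rho_j,2r+2)$ with high probability. We include these matrices in the sketch, and they identify the index $j$. For this index, $\Omega_j\Gamma$ has the same rank as $\Omega_j$.

We also use the standard $\ell_0$-sampler (see~\cite{JST11}), applied to rows. It is a random matrix $\Lambda$ with $\Ot(1)$ rows such that, for a fixed non-zero matrix $\Phi$ with $n$ rows, the product $\Lambda\Phi$ reveals the index and the content of a non-zero row of $\Phi$ with high probability. To build it, take $O(\log n)$ random sets of rows at each sampling rate $2^{-i}$. For each set, form the sums of the rows $\Phi_v$ with weights $1$, with weights $v$, and with random weights $\delta_v$. With high probability some set contains exactly one non-zero row, and such sets are recognized because their three sums have the form $z$, $vz$, $\delta_vz$ with $z\neq0$.

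For every level, the sketch contains $\Lambda\Omega_j\Gamma$ for $2r$ independent samplers $\Lambda$. We find a row basis of $\Omega_j\Gamma$ as follows. We keep a matrix $Q$, initially the identity, whose columns span the common kernel of the rows found so far. The next sampler gives a non-zero row $z$ of $\Omega_j\Gamma Q$, and the corresponding row of $\Omega_j\Gamma$ is independent of the previous ones. We then multiply $Q$ on the right by a basis of the kernel of $z$.

After $2\rho_j$ steps we have a set $I$ of $O(\log n)$ vertices that indexes a row basis of $\Omega_j$. By skew-symmetry it also indexes a column basis, so the principal submatrix of $\Omega_j$ on $I$ is non-singular. Thus the adjacency matrix between $I\cap S$ and $I\setminus S$ has rank $\rho_j$. We read it by adjacency tests. It contains a crossing edge, and an obstruction if $\rho_0\geqslant2$.

Everything stored is linear in the matrices $\Omega_j$. An edge modification changes only the terms of its two ends, and their images are updated in $\Ot(1)$ time.
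\hfill$\Box$

\end{document}
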